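\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\calX}{\mathcal X}
\newcommand{\calC}{\mathcal C}
\newcommand{\calN}{\mathcal N}
\newcommand{\calU}{\mathcal U}
\newcommand{\go}{\mathfrak o}
\newcommand{\dH}{d_{\mathrm{Haus}}}
\newcommand{\Teich}{\mathrm{Teich}}

\begin{document}

\title[Sublinear Morseness via the distance formula]{Sublinear Morseness in hierarchically hyperbolic spaces via the distance formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

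\begin{abstract}
Durham and Zalloum proved that in a proper hierarchically hyperbolic space with unbounded products, $\kappa$-Morse rays are $\kappa$-contracting and make definite progress in the top-level hyperbolic space, and that the $\kappa$-Morse boundary injects continuously into the boundary of that space. Their proof approximates hulls of rays by CAT(0) cube complexes.

We give a short proof of their main theorem in which the cubical machinery is replaced by two inequalities derived from the distance formula. The argument also removes an exponent from the statement: a median ray is $\kappa$-Morse if and only if its shadow is $\kappa$-persistent, for the same function $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

To a proper geodesic space $X$ and a sublinear function $\kappa$, Qing--Rafi--Tiozzo \cite{QR,QRT} attach the \emph{$\kappa$-Morse boundary} $\partial_\kappa X$. It is a quasi-isometry invariant, and for mapping class groups and suitable $\kappa$ it models the Poisson boundary. Durham--Zalloum \cite{DZ} related this boundary to the curve graph and, more generally, to the top-level hyperbolic space $\calC(S)$ of a \emph{hierarchically hyperbolic space} (HHS).

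In their terminology, a quasi-geodesic ray $q$ has a \emph{$\kappa$-persistent shadow} if there is a constant $C$ with
\[
d_S(q(s),q(t))\ \ge\ \frac{t-s}{C\kappa(t)}-C\qquad\text{for all } 0\le s\le t .
\]
The purpose of this article is to give a short proof of the following statement.

\begin{thmi}\label{thm:main}
Fix a sublinear function $\kappa$ and a proper HHS $\calX$ with unbounded products.
\begin{enumerate}
\item The projection $\pi_S\colon\calX\to\calC(S)$ induces a map $i_\kappa\colon\partial_\kappa\calX\to\partial\calC(S)$ which is injective, continuous and $\mathrm{Aut}(\calX)$-equivariant.
\item Let $q$ be a quasi-geodesic ray in $\calX$.
\begin{enumerate}
\item The ray $q$ is $\kappa$-Morse exactly when it is $\kappa$-contracting.
\item If $q$ is $\kappa$-Morse, its shadow is $\kappa$-persistent.
\item If $q$ is median and its shadow is $\kappa$-persistent, it is $\kappa$-Morse.
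\end{enumerate}
\item In every proper geodesic space $X$, any two distinct points of $\partial_\kappa X$ are joined by a $\kappa$-Morse geodesic line.
\end{enumerate}
\end{thmi}

This is \cite[Theorem A]{DZ}, except that the conclusion of (2b) there is a $\kappa^p$-persistent shadow, where $p$ is the complexity of $\calX$. Here $p=1$.

\subsection{Two inequalities}
The proof in \cite{DZ} starts from the cubical approximation theorem \cite{BHSq} and extends it to rays by an ultralimit. It then compares gates in different cubical models, extends the hyperplane criterion of Murray--Qing--Zalloum \cite{MQZ} to quasi-geodesics, and converts progress in $\calC(S)$ into well-separated hyperplanes. We use none of these steps. Their place is taken by two inequalities, neither of which mentions $\kappa$. The first says that a pair of points with a short shadow is joined by two quasi-geodesics that are far apart.

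\begin{thmi}\label{thm:detour}
Let $\calX$ be an HHS with unbounded products. There is $K$ such that any $x,y\in\calX$ are joined by $K$-quasi-geodesics $\beta,\beta'$ with
\[
d(x,y)\ \le\ K\,\bigl(d_S(x,y)+1\bigr)\bigl(\dH(\beta,\beta')+1\bigr).
\]
\end{thmi}

Item (2b) follows at once. The second inequality, Lemma \ref{lem:quad}, says that if the pairs $\{x,a\}$ and $\{y,b\}$ are separated in $\calC(S)$, then $d(x,a)$ is linearly bounded by $d(x,y)+d(a,b)$. It supplies the rest of items (1) and (2).

In (2c) we only use that the shadow is quasiconvex. Teichm\"uller geodesics, which need not be median, therefore require no separate argument. The next statement appears in \cite[Section 8]{DZ} with $\kappa^p$ in one direction and $\kappa^{p+1}$ in the other.

\begin{cori}\label{cor:teich}
Let $S$ be a surface of genus $g$ with $n$ punctures, where $3g-3+n\ge2$. A Teichm\"uller geodesic ray is $\kappa$-Morse if and only if its shadow in the curve graph is $\kappa$-persistent.
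\end{cori}

\subsection{Relation to earlier work}
Both inequalities descend from the case $\kappa=1$. Detours in product regions are the usual way to bound the projections of a Morse geodesic \cite{DT,ABD,RST}, and \cite{DZ} uses them to bound each proper projection by a multiple of $\kappa$. Recombining those bounds costs a factor of $\kappa$ at each level of the hierarchy. Our detour bounds the whole distance travelled in a factor of the product region, which removes that loss.

Lemma \ref{lem:quad} isolates the use of bounded geodesic image and the distance formula in the contraction arguments of Behrstock \cite{Beh}, Duchin--Rafi \cite{DR}, Sisto \cite{Sis} and Abbott--Behrstock--Durham \cite[Theorem 4.4]{ABD}. A sublinear argument of this kind, under a stronger hypothesis on projections, is given in \cite{QRT}. The observation here is that a single four-point statement yields contraction and the boundary map together. Our proof of (3) condenses the one in \cite{DZ}, and we choose representatives of boundary points by the same limiting argument as they do.

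We know of no other proof of the whole theorem. As noted in \cite{DZ}, item (2a) for mapping class groups also follows from Petyt's quasi-isometry to a cube complex \cite{Pet} together with \cite{QR}. Vest \cite{Vest} has proved analogues for CAT(0) spaces using curtains, and Abbott--Incerti-Medici \cite{AI} use the injection of \cite{DZ} as an input. We do not reprove the separate cubical results of \cite{DZ}, such as the extension of (2a) to locally quasi-cubical spaces.

\subsection{Outline of paper}
Section \ref{sec:prelim} states the results we quote and proves item (3). Apart from elementary hyperbolic geometry \cite[III.H]{BH}, the proof of Theorem \ref{thm:main} quotes only the foundations of HHSes from \cite{BHS} and two general facts from \cite{QRT} which \cite{DZ} also assumes. No result of \cite{DZ} is used. Section \ref{sec:char} proves Theorem \ref{thm:detour} and item (2), Section \ref{sec:inj} proves item (1), and Section \ref{sec:teich} deduces Corollary \ref{cor:teich}.

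\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and assumptions}
Let $X$ be a proper geodesic space with basepoint $\go$, and put $\|x\|=d(\go,x)$. A \emph{$K$-quasi-geodesic} is a continuous $(K,K)$-quasi-isometric embedding of an interval. A \emph{ray} is a quasi-geodesic defined on $[0,\infty)$ and starting at $\go$. For a ray $\beta$, let $\beta_r$ be its first point of norm $r$, and $\beta|_r$ its initial segment up to that point.

We write $A\prec B$ if $A\le CB+C$, and $A=O(1)$ if $|A|\le C$. The constant $C$ may depend on the space, on $\kappa$, and on the rays, sets and constants fixed in the statement at hand. It never depends on points, times or domains.

As in \cite{DZ,QRT}, the function $\kappa\colon[0,\infty)\to[1,\infty)$ is nondecreasing and concave, $\kappa(t)/t\to0$, and $\kappa(x)$ means $\kappa(\|x\|)$. Sublinearity and concavity give, respectively, the two implications
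\begin{equation}\label{eq:kappa}
s\prec t+\kappa(s)\quad\Longrightarrow\quad s\prec t\quad\Longrightarrow\quad\kappa(s)\prec\kappa(t).
\end{equation}

\begin{lemma}\label{lem:concat}
Let $\beta$ be a concatenation of at most three $K$-quasi-geodesics. Suppose that $d(a,z)\le Cd(a,c)+C$ whenever $a$ lies on one piece, $c$ lies on a later piece, and $z$ is a junction between these pieces. Then $\beta$ is a $K'$-quasi-geodesic, with $K'=K'(K,C)$.
\end{lemma}

\begin{proof}
The junctions cut the subpath from $a$ to $c$ into at most three $K$-quasi-geodesics. Each has endpoints at distance $\prec d(a,c)$, so its parameter length is $\prec d(a,c)$. The opposite bound is the triangle inequality.
\end{proof}

For example, the hypothesis holds with $C=1$ if we follow a geodesic from a point to a nearest point of a quasi-geodesic, and then continue along the latter in either direction. We call this \emph{surgery}; compare \cite[Lemma 2.5]{QR}.

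\subsection{Sublinear Morseness}
For a nonempty closed set $Z$, let $\calN_\kappa(Z,m)=\{x: d(x,Z)\le m\kappa(x)\}$. Write $Z\sim_\kappa Z'$ if each set lies in such a neighborhood of the other. A point of $Z$ nearest to $x$ has norm $\prec\|x\|$, so $Z\sim_\kappa Z'$ is equivalent to
\begin{equation}\label{eq:sim}
|d(x,Z)-d(x,Z')|\prec\kappa(x)\qquad\text{for all }x\in X.
\end{equation}

\begin{definition}[{\cite{QRT}}]\label{def:morse}
The set $Z$ is \emph{$\kappa$-Morse}, with \emph{gauge} a function $m$, if for every $r>0$ and every sublinear $\kappa'$ there is $R\ge r$ such that every $K$-quasi-geodesic ray $\beta$ with $m(K)\le r/(2\kappa(r))$ satisfies
\[
d(\beta_R,Z)\le\kappa'(R)\ \Longrightarrow\ \beta|_r\subset\calN_\kappa(Z,m(K)).
\]
It is \emph{$\kappa$-contracting} if there are $\pi\colon X\to Z$ and $\epsilon>0$ such that, for all $x,y\in X$, we have $d(x,\pi x)\prec d(x,Z)+\kappa(x)$ and
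\[
d(x,y)\le\epsilon\, d(x,Z)\ \Longrightarrow\ d(\pi x,\pi y)\prec\kappa(x).
\]
\end{definition}

In \cite{QRT,DZ}, gauges are proper functions of two quasi-geodesic constants and $\pi$ may be set-valued. This gives the same notions, since a gauge can be increased and a point can be chosen in each $\pi(x)$. The $\kappa$-Morse property is invariant under $\sim_\kappa$: by \eqref{eq:sim}, it suffices to add a multiple of $\kappa$ to $\kappa'$ and a constant to the gauge.

\begin{theorem}[{\cite[Proposition 3.10 and Appendix]{QRT}}]\label{thm:QRT}
Let $q$ be a ray in a proper geodesic space.
\begin{enumerate}
\item If $q$ is $\kappa$-Morse, then for each $K$ there is $m$ such that every $K$-quasi-geodesic with endpoints on $q$ lies in $\calN_\kappa(q,m)$.
\item If $q$ is $\kappa$-contracting, then it is $\kappa$-Morse.
\end{enumerate}
\end{theorem}

The boundary $\partial_\kappa X$ is the set of $\kappa$-Morse rays modulo $\sim_\kappa$. We need one feature of its topology, which is part of the definition in \cite{QRT}. If $h$ is a $\kappa$-Morse ray with gauge $m$ and $r>0$, then $[h]$ has a neighborhood $\calU(h,r)$ such that every $K$-quasi-geodesic ray $\beta$ satisfies
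\begin{equation}\label{eq:top}
[\beta]\in\calU(h,r)\ \text{ and }\ m(K)\le r/(2\kappa(r))\quad\Longrightarrow\quad\beta|_r\subset\calN_\kappa(h,m(K)).
\end{equation}

The next lemma is proved like the second half of the classical Morse lemma.

\begin{lemma}\label{lem:stable}
Let $q$ be a ray.
\begin{enumerate}
\item If a ray $\beta$ lies in $\calN_\kappa(q,m)$, then $\beta\sim_\kappa q$.
\item If $q$ is $\kappa$-Morse and $\beta$ is a $K$-quasi-geodesic from $q(s)$ to $q(t)$, where $s\le t$, then $\dH(\beta,q[s,t])\prec\kappa(t)$, with constant depending only on $q$, $\kappa$ and $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q(\tau(u))$ be a point of $q$ nearest to $\beta(u)$.

(1) Take $\tau(0)=0$. For $n\in\mathbb N$ we have $d(\beta(n),q(\tau(n)))\prec\kappa(n)$. Hence $|\tau(n+1)-\tau(n)|\prec\kappa(n)$, and $n\prec\tau(n)$ by \eqref{eq:kappa}. Given $t$, choose $n$ with $\tau(n)\le t<\tau(n+1)$. Then $d(q(t),\beta(n))\prec\kappa(n)\prec\kappa(t)$.

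(2) Let $[0,T]$ be the domain of $\beta$, and take $\tau(0)=s$, $\tau(T)=t$. Call two points \emph{close} if their distance is $\prec\kappa(t)$. Points of $\beta$ have norm $\prec t$, so $\beta(u)$ is close to $q(\tau(u))$ by Theorem \ref{thm:QRT}(1). Thus $\tau$ varies by $\prec\kappa(t)$ on unit intervals. It follows that $q(r)$ is close to a point of $\beta[u,v]$ whenever $r$ is between $\tau(u)$ and $\tau(v)$. In particular, each point of $q[s,t]$ is close to $\beta$.

Conversely, $\beta(u)$ is close to $q[s,t]$ if $\tau(u)\in[s,t]$. If $\tau(u)>t$, then $q(t)=\beta(T)$ is close to a point of $\beta[0,u]$. So $T-u\prec\kappa(t)$, and $\beta(u)$ is close to $q(t)$. The case $\tau(u)<s$ is symmetric.
\end{proof}

\subsection{Visibility}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $\alpha_1\not\sim_\kappa\alpha_2$ be $\kappa$-Morse rays. Let $\sigma_n$ be a geodesic from $\alpha_1(n)$ to $\alpha_2(n)$, and let $p_n\in\sigma_n$ be nearest to $\go$. By surgery and Theorem \ref{thm:QRT}(1), there is $m$ with
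\[
[\go,p_n]\cup[p_n,\alpha_i(n)]\subset\calN_\kappa(\alpha_i,m)\qquad\text{for all $n$ and $i=1,2$},
\]
where $[p_n,\alpha_i(n)]\subset\sigma_n$. If $(p_n)$ were unbounded, the segments $[\go,p_n]$ would subconverge to a ray in both neighborhoods, and Lemma \ref{lem:stable}(1) would give $\alpha_1\sim_\kappa\alpha_2$. So the $\sigma_n$, based at $p_n$, subconverge to a geodesic line $\ell$ with halves $\ell_i\subset\calN_\kappa(\alpha_i,m)$. Joining $\go$ to the start of $\ell_i$ and applying Lemma \ref{lem:stable}(1) gives $\ell_i\sim_\kappa\alpha_i$.

Since $\ell\sim_\kappa\alpha_1\cup\alpha_2$, it remains to see that this union is $\kappa$-Morse. Given $r$ and $\kappa'$, choose $R$ with $R-2\kappa'(R)\ge r$. Suppose $\beta$ is a $K$-quasi-geodesic ray and $d(\beta_R,z)\le\kappa'(R)$ for some $z\in\alpha_i$. A point of $\beta$ nearest to $z$ has norm at least $R-2\kappa'(R)$, so surgery gives a quasi-geodesic from $z$ to $\go$ containing $\beta|_r$. By Theorem \ref{thm:QRT}(1), it lies in $\calN_\kappa(\alpha_i,m')$ for some $m'=m'(K,\alpha_1,\alpha_2)$.
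\end{proof}

\subsection{Hierarchically hyperbolic spaces}
From now on $(\calX,\mathfrak S)$ is an HHS, with $\calX$ geodesic as in \cite{DZ}; it is also proper whenever rays are involved. Each \emph{domain} $V\in\mathfrak S$ has a geodesic hyperbolic space $\calC(V)$ and a projection $\pi_V\colon\calX\to\calC(V)$. Two domains are nested ($\sqsubseteq$, or $\sqsubset$ if properly nested), orthogonal ($\perp$) or transverse ($\pitchfork$), and all domains are nested in $S$. If $U\sqsubset V$ or $U\pitchfork V$, there is a relative projection $\rho^U_V$ in $\calC(V)$. At the cost of a bounded error, we take $\pi_V(x)$ and $\rho^U_V$ to be points. We omit $\pi_V$ inside $d_V$, and $[x,y]_V$ denotes any geodesic from $\pi_V(x)$ to $\pi_V(y)$.

Call a $\lambda$-quasi-geodesic $\gamma$ a \emph{$\lambda$-hierarchy path} if
\[
\dH\bigl(\pi_V(\gamma[s,t]),\,[\gamma(s),\gamma(t)]_V\bigr)\le\lambda\qquad\text{for all $V$ and all $s\le t$.}
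\]
The hierarchy paths of \cite{BHS} have this property, by the Morse lemma. So does a \emph{median ray}, meaning a ray $h$ such that $h(u)$ is uniformly close to the coarse median of $h(s),h(u),h(t)$ whenever $s\le u\le t$. Indeed, the coarse median of a triple projects near the center of the corresponding triangle in each $\calC(V)$ \cite[Section 7]{BHS}. So $\pi_V(h[s,t])$ is a coarse path which stays uniformly near $[h(s),h(t)]_V$ and joins its endpoints.

We fix $E\ge1$ for which the following hold. Items (H1)--(H4) come from the axioms \cite[Definition 1.1]{BHS}, and (H5)--(H7) are \cite[Theorem 4.5, Theorem 4.4, Construction 5.10]{BHS}. The paths in (H6) are made Lipschitz by geodesic interpolation between integer times.

\begin{enumerate}
\item[(H1)] Each $\calC(V)$ is $E$-hyperbolic (in the four-point sense), each $\pi_V$ is $(E,E)$-coarsely Lipschitz, and each $\sqsubset$-chain has at most $E$ elements.
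\item[(H2)] (Consistency) If $U\pitchfork V$, then $\min\{d_U(x,\rho^V_U),d_V(x,\rho^U_V)\}\le E$ for all $x$.
\item[(H3)] (Bounded geodesic image) If $U\sqsubset V$ and $d_U(x,y)>E$, then $[x,y]_V$ passes within $E$ of $\rho^U_V$.
\item[(H4)] (Large links) Given $W,x,y$, there are at most $Ed_W(x,y)+E$ domains properly nested in $W$ such that each $V\sqsubset W$ with $d_V(x,y)>E$ is nested in one of them.
\item[(H5)] (Distance formula) Let $\{A\}_\theta$ be $A$ if $A\ge\theta$ and $0$ otherwise. For each fixed $\theta\ge E$,
\[
d(x,y)\ \prec\ \sum_{V\in\mathfrak S}\{d_V(x,y)\}_\theta\ \prec\ d(x,y).
\]
\item[(H6)] (Hierarchy paths) Any two points are joined by an $E$-Lipschitz $E$-hierarchy path.
\item[(H7)] (Product regions) For $U\ne S$ and $a,b\in\calX$, there is a point $\phi_U(a,b)$ whose projection to $\calC(V)$ is within $E$ of $\pi_V(a)$ if $V\sqsubseteq U$, of $\pi_V(b)$ if $V\perp U$, and of $\rho^U_V$ otherwise.
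\end{enumerate}

Coarsely, the image of $\phi_U$ is the standard product region $F_U\times E_U$, and each $\phi_U(a,\calX)$ is a copy of $E_U$. The standing hypothesis of \emph{unbounded products} in \cite{DZ}, which comes from \cite{ABD}, is that $F_U$ and $E_U$ are unbounded for all $U\ne S$. We use only the following consequence.

\begin{enumerate}
\item[(H8)] If $U\ne S$ and $\pi_U(\calX)$ has diameter greater than $E$, then every $\phi_U(a,\calX)$ is unbounded.
\end{enumerate}

We mostly apply the distance formula in the following form.

\begin{lemma}\label{lem:compare}
Fix $C\ge1$. If $d_V(a,b)\le C\bigl(d_V(a_1,b_1)+d_V(a_2,b_2)+1\bigr)$ for all $V$, then $d(a,b)\prec d(a_1,b_1)+d(a_2,b_2)$.
\end{lemma}

\begin{proof}
Let $\mu_V=\max_i d_V(a_i,b_i)$. If $d_V(a,b)\ge C(2E+1)$, then $\mu_V\ge E$ and $d_V(a,b)\le3C\mu_V$. Sum over these $V$ and apply (H5).
\end{proof}

\begin{lemma}\label{lem:rep}
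There is $\lambda_0=\lambda_0(E)$ such that every $\kappa$-Morse ray $q$ satisfies $q\sim_\kappa h$ for some $\lambda_0$-hierarchy ray $h$. In particular, $h$ is $\kappa$-Morse.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:QRT}(1), the paths from $\go$ to $q(n)$ given by (H6) lie in a single $\calN_\kappa(q,m)$. They subconverge to a ray $h$ in that neighborhood, and $h\sim_\kappa q$ by Lemma \ref{lem:stable}(1). On any compact interval, $h$ is pointwise within $1$ of an $E$-hierarchy path, so (H1) makes it a $\lambda_0$-hierarchy ray.
\end{proof}

\section{Hierarchical characterization of sublinear Morseness}\label{sec:char}

The \emph{shadow} of a ray is its image under $\pi_S$. In this section we prove the following.

\begin{theorem}\label{thm:char}
Let $\calX$ be a proper HHS satisfying \textup{(H8)}.
\begin{enumerate}
\item Every $\kappa$-Morse ray has a $\kappa$-persistent shadow.
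\item If the shadow of a ray $h$ is quasiconvex and $\kappa$-persistent, then every ray $q\sim_\kappa h$ is $\kappa$-contracting.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(2), given Theorem \ref{thm:char}]
Item (2b) is part (1). Hierarchy rays, and hence median rays, have quasiconvex shadows, so (2c) follows from part (2) and Theorem \ref{thm:QRT}(2). For (2a), let $q$ be $\kappa$-Morse and take $h$ as in Lemma \ref{lem:rep}. The shadow of $h$ is $\kappa$-persistent by part (1), so $q$ is $\kappa$-contracting by part (2). The converse is Theorem \ref{thm:QRT}(2).
\end{proof}

\subsection{Forward direction}
In the next lemma and in the proof of Theorem \ref{thm:detour}, all constants depend only on $(\calX,\mathfrak S)$. Given $x,y\in\calX$, call $U$ \emph{relevant} if $U\neq S$ and $d_U(x,y)\ge4E$, and set
\[
\Sigma_U=\sum_{V\sqsubseteq U}\{d_V(x,y)\}_{4E}.
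\]

\begin{lemma}\label{lem:detour}
If $U$ is relevant, then $x$ and $y$ are joined by uniform quasi-geodesics $\beta,\beta'$ with $\Sigma_U\prec\dH(\beta,\beta')$.
\end{lemma}

\begin{proof}
The two paths will cross the product region along opposite sides of a square. Write $\phi=\phi_U$ and put
\[
x'=\phi(x,x),\qquad y'=\phi(y,x),\qquad M=d(x',y').
\]
Each $V$ contributing to $\Sigma_U$ has $d_V(x',y')\ge d_V(x,y)/2\ge E$, so $\Sigma_U\prec M$ by (H5). We also have
\begin{equation}\label{eq:between}
d_V(x,x')+d_V(x',y)\le d_V(x,y)+O(1)\qquad\text{for all }V.
\end{equation}
This is clear if $V\sqsubseteq U$ or $V\perp U$, and it follows from (H3) if $U\sqsubset V$. If $U\pitchfork V$, one of $\pi_U(x),\pi_U(y)$ is more than $E$ from $\rho^V_U$, so (H2) puts $\rho^U_V$ within $E$ of $\pi_V(x)$ or $\pi_V(y)$.

The map $\phi(x,\cdot)$ is uniformly coarsely Lipschitz by Lemma \ref{lem:compare}, and unbounded by (H8). Moving along a suitable geodesic from $x$, we find $e$ with $d(x',\phi(x,e))=M+O(1)$. For $w\in\{x,e\}$, let $\beta_w$ be the concatenation of three $E$-hierarchy paths
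\[
x\ \longrightarrow\ z=\phi(x,w)\ \longrightarrow\ z'=\phi(y,w)\ \longrightarrow\ y.
\]
In both cases $d(x',z)\prec M$. Let $a,b,c$ be arbitrary points on the first, second and third piece. Writing $\approx$ for uniformly close projections to $\calC(V)$, we have
\begin{equation}\label{eq:table}
\begin{aligned}
&a\approx z\approx x'\approx x\quad\text{and}\quad c\approx z'\approx y'\approx y&&\text{if }V\sqsubseteq U,\\
&b\approx z\approx z'\quad\text{and}\quad x'\approx y'&&\text{if }V\not\sqsubseteq U.
\end{aligned}
\end{equation}

\emph{Each $\beta_w$ is a uniform quasi-geodesic.} By \eqref{eq:table}, each of the following inequalities holds in every $\calC(V)$ up to an additive constant, and hence in $\calX$ by Lemma \ref{lem:compare}:
\[
d(a,z)\prec d(a,b),\qquad d(b,z')\prec d(b,c),\qquad d(z,z')\prec d(a,c),\qquad d(x',y')\prec d(a,c).
\]
By Lemma \ref{lem:concat}, it remains to show $d(a,z)\prec d(a,c)$. For every $V$, the point $\pi_V(a)$ is near $[x,z]_V$, and $\pi_V(c)$ is near $[z,y]_V$ by \eqref{eq:table}. Using \eqref{eq:between} in the second line,
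\begin{align*}
d_V(a,z)+d_V(z,c)&\le d_V(x,z)+d_V(z,y)-d_V(x,a)-d_V(c,y)+O(1)\\
&\le d_V(x,y)+2d_V(x',z)-d_V(x,a)-d_V(c,y)+O(1)\\
&\le d_V(a,c)+2d_V(x',z)+O(1).
\end{align*}
Lemma \ref{lem:compare} now gives $d(a,z)\prec d(a,c)+M\prec d(a,c)$.

\emph{The two paths are far apart.} The middle piece of $\beta_x$ joins $x'$ to $y'$. Take a point $p$ on it with $d(x',p)=M/2$, so that $d(y',p)\ge M/2$. For $V\not\sqsubseteq U$ we have $p\approx x'\approx y'$. With $w=e$, we obtain from \eqref{eq:table} and Lemma \ref{lem:compare}, as before,
\[
d(x',p)\prec d(a,p),\qquad d(x',z)\prec d(b,p),\qquad d(y',p)\prec d(c,p).
\]
Each left-hand side is at least $M/2-O(1)$. Hence $\Sigma_U\prec M\prec d(p,\beta_e)\le\dH(\beta_x,\beta_e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:detour}]
We iterate large links, as in the passing-up argument of \cite{BHS}. Start with the family given by (H4) for $W=S$. In one round, replace each member $W$ which is not relevant by the at most $4E^2+E$ domains given by (H4) for $W$. Every relevant domain remains nested in some member. By (H1), the process stops within $E$ rounds, at a family $\mathcal R$ of relevant domains with $|\mathcal R|\prec d_S(x,y)$. The distance formula gives
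\[
d(x,y)\prec d_S(x,y)+\sum_{U\in\mathcal R}\Sigma_U.
\]
If $\mathcal R$ is empty, let $\beta=\beta'$ be a geodesic. Otherwise apply Lemma \ref{lem:detour} to a domain $U\in\mathcal R$ maximizing $\Sigma_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}(1)]
Let $q$ be $\kappa$-Morse and $s\le t$. Apply Theorem \ref{thm:detour} to $q(s)$ and $q(t)$. By Lemma \ref{lem:stable}(2), we have $\dH(\beta,\beta')\prec\kappa(t)$, so
\[
t-s\prec d(q(s),q(t))\prec\kappa(t)\bigl(d_S(q(s),q(t))+1\bigr).\qedhere
\]
\end{proof}

\subsection{Backwards direction}
This subsection does not use (H8). We begin with the second inequality from the introduction.

\begin{lemma}\label{lem:quad}
If $x,y,a,b\in\calX$ satisfy $d_S(x,a)+d_S(y,b)+2E<d_S(x,y)$, then
\[
d(x,a)\prec d(x,y)+d(a,b).
\]
\end{lemma}

\begin{proof}
Let $V\ne S$. By hypothesis, $\rho^V_S$ cannot be within $E$ of both $[x,a]_S$ and $[y,b]_S$. By (H3), either $d_V(x,a)\le E$ or $d_V(y,b)\le E$. In both cases $d_V(x,a)\le d_V(x,y)+d_V(a,b)+E$. For $V=S$ this holds by hypothesis. Apply Lemma \ref{lem:compare}.
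\end{proof}

Now let $h$ be a ray whose shadow is $\lambda$-quasiconvex and $\kappa$-persistent. For each fixed $B$ and all $a,b\in h$,
\begin{equation}\label{eq:step}
d_S(a,b)\le B\ \Longrightarrow\ d(a,b)\prec\kappa(a).
\end{equation}
Indeed, if $a=h(s)$, $b=h(t)$ and $u=\max\{s,t\}$, then persistence gives $|t-s|\prec\kappa(u)$. So $u\prec s+\kappa(u)$, and $\kappa(u)\prec\kappa(s)\prec\kappa(a)$ by \eqref{eq:kappa}.

Choose a map $\pi\colon\calX\to h$ which is the identity on $h$ and satisfies $d_S(x,\pi x)\le d_S(x,h)+1$. Write $(x|y)_a=\frac12\bigl(d_S(x,a)+d_S(y,a)-d_S(x,y)\bigr)$. There is $D=D(E,\lambda)$ such that
\begin{equation}\label{eq:gromov}
(x|c)_{\pi x}\le D\qquad\text{for all $x\in\calX$ and $c\in h$.}
\end{equation}
To see this, note that $[\pi x,c]_S$ stays within $\lambda$ of the shadow and passes within $(\pi x|c)_x+O(1)$ of $\pi_S(x)$. Therefore $(x|c)_{\pi x}=d_S(x,\pi x)-(\pi x|c)_x$ is bounded.

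\begin{proposition}\label{prop:proj}
Let $L=4D+4E+\lambda+1$. The following hold for all $x,y\in\calX$.
\begin{enumerate}
\item $d(x,\pi x)\prec d(x,h)+\kappa(x)$, and $\kappa(\pi x)\prec\kappa(x)$.
\item If $d_S(\pi x,\pi y)\le L$, then $d(\pi x,\pi y)\prec\kappa(x)$.
\item If $d_S(\pi x,\pi y)\ge L$, then $d(x,\pi x)\prec d(x,y)+\kappa(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $a=\pi x$ and $c=\pi y$. We first prove (2) and (3) with $\kappa(a)$ in place of $\kappa(x)$. For (2) this is \eqref{eq:step}. In case (3), \eqref{eq:gromov} gives $(y|c)_a=d_S(a,c)-(y|a)_c>D+E$. By hyperbolicity $\min\{(x|y)_a,(y|c)_a\}\le(x|c)_a+E\le D+E$, so $(x|y)_a\le D+E$. Together with $(y|a)_c\le D$, this yields
\[
d_S(x,y)\ge d_S(x,a)+d_S(a,c)+d_S(c,y)-4D-2E.
\]
Choose $b\in h$ projecting within $\lambda$ of the point of $[a,c]_S$ at distance $L$ from $\pi_S(a)$. Then
\[
d_S(x,a)+d_S(y,b)\le d_S(x,a)+d_S(y,c)+d_S(a,c)-L+\lambda<d_S(x,y)-2E.
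\]
Since $d(a,b)\prec\kappa(a)$ by \eqref{eq:step}, Lemma \ref{lem:quad} gives $d(x,a)\prec d(x,y)+\kappa(a)$.

Next let $y=\pi y$ be a point of $h$ nearest to $x$ in $\calX$. In either of the two cases, $d(x,a)\prec d(x,h)+\kappa(a)$. As $d(x,h)\le\|x\|$, we get $\|a\|\prec\|x\|+\kappa(a)$, and so $\kappa(a)\prec\kappa(x)$ by \eqref{eq:kappa}. All three items follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}(2)]
Let $\pi'x$ be a point of $q$ nearest to $\pi x$. By Proposition \ref{prop:proj}(1) and \eqref{eq:sim},
\begin{equation}\label{eq:piprime}
d(\pi x,\pi'x)\prec\kappa(x)\qquad\text{and}\qquad d(x,\pi'x)\prec d(x,q)+\kappa(x).
\end{equation}
Suppose $d(x,y)\le\epsilon\,d(x,q)$, where $\epsilon\le1$ is chosen below. Then $\|y\|\le2\|x\|$, so $\kappa(y)\le2\kappa(x)$. If $d_S(\pi x,\pi y)\le L$, then $d(\pi'x,\pi'y)\prec\kappa(x)$ by Proposition \ref{prop:proj}(2). Otherwise Proposition \ref{prop:proj}(3) gives
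\[
d(x,q)\le d(x,\pi'x)\le Cd(x,y)+C\kappa(x),
\]
with $C\ge1$ independent of $\epsilon$. Taking $\epsilon=1/(2C)$, we obtain $d(x,q)\le2C\kappa(x)$. Then $d(x,y)$ and $d(y,q)$ are also $\prec\kappa(x)$, and \eqref{eq:piprime} gives
\[
d(\pi'x,\pi'y)\le d(\pi'x,x)+d(x,y)+d(y,\pi'y)\prec\kappa(x).\qedhere
\]
\end{proof}

\section{Continuous injection into the top-level boundary}\label{sec:inj}

In this section we deduce Theorem \ref{thm:main}(1) from Proposition \ref{prop:proj}. Since $\calC(S)$ need not be proper, its boundary and the topology on $\calC(S)\cup\partial\calC(S)$ are defined by Gromov products.

\subsection{Existence of the injection}
Let $h$ be a $\kappa$-Morse $\lambda_0$-hierarchy ray. Its shadow is quasiconvex, and $\kappa$-persistent by Theorem \ref{thm:char}(1). Thus Proposition \ref{prop:proj} applies to $h$, and $d_S(\go,h(s))\to\infty$. For $s\le t$, the point $\pi_S(h(s))$ is within $\lambda_0$ of $[\go,h(t)]_S$, so
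\begin{equation}\label{eq:straight}
(h(s)|h(t))_\go\ge d_S(\go,h(s))-\lambda_0.
\end{equation}
Hence the shadow converges to a point $\xi_h\in\partial\calC(S)$.

\begin{lemma}\label{lem:limit}
Fix $m$. If $x_n\in\calN_\kappa(h,m)$ and $\|x_n\|\to\infty$, then $\pi_S(x_n)\to\xi_h$.
\end{lemma}

\begin{proof}
Let $a_n=\pi x_n$. By Proposition \ref{prop:proj}(1), $d(x_n,a_n)\prec\kappa(x_n)$. So $\|a_n\|\to\infty$, and $\pi_S(a_n)\to\xi_h$. By \eqref{eq:gromov},
\[
(x_n|a_n)_\go=d_S(\go,a_n)-(x_n|\go)_{a_n}\ge d_S(\go,a_n)-D\to\infty.\qedhere
\]
\end{proof}

By Lemmas \ref{lem:rep} and \ref{lem:limit}, the limit
\[
i_\kappa([q])=\lim_{t\to\infty}\pi_S(q(t))
\]
exists for every $\kappa$-Morse ray $q$ and depends only on $[q]$. An automorphism $g$ of the HHS acts on $\calX$ by a quasi-isometry and on $\calC(S)$ by an isometry, and it commutes with $\pi_S$ up to bounded error. The class $g[q]$ is represented by a ray at bounded distance from $g\circ q$. The formula therefore shows that $i_\kappa$ is equivariant.

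\begin{proposition}\label{prop:inj}
The map $i_\kappa$ is injective.
\end{proposition}

\begin{proof}
Let $h,h'$ be $\kappa$-Morse $\lambda_0$-hierarchy rays with $\xi_h=\xi_{h'}$, and let $\pi$ be the projection to $h$. Let $x\in h'$. For large $t$, the point $\pi_S(x)$ is within $\lambda_0$ of $[\go,h'(t)]_S$. Since $(h(t)|h'(t))_\go\to\infty$, it is also uniformly close to $[\go,h(t)]_S$ for large $t$. Thus $d_S(x,\pi x)\le B$, with $B$ independent of $x\in h'$.

The shadow of $h'$ is an unbounded coarse path, so there is $y\in h'$ with $L+2B\le d_S(x,y)\le L+2B+O(1)$. Then $d_S(\pi x,\pi y)\ge L$, while $d(x,y)\prec\kappa(x)$ by \eqref{eq:step} applied to $h'$. Proposition \ref{prop:proj}(3) gives $d(x,h)\prec\kappa(x)$. Hence $h'\sim_\kappa h$ by Lemma \ref{lem:stable}(1).
\end{proof}

\subsection{Continuity}
The next proposition completes the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:cont}
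The map $i_\kappa$ is continuous.
\end{proposition}

\begin{proof}
Let $h$ be a $\kappa$-Morse $\lambda_0$-hierarchy ray with gauge $m$. If $i_\kappa$ is not continuous at $[h]$, there are $\kappa$-Morse $\lambda_0$-hierarchy rays $h_n$ with $[h_n]\in\calU(h,n)$ such that the points $\xi_{h_n}$ avoid a neighborhood of $\xi_h$. Let $x_n$ be the first point of $h_n$ of norm $n$. For large $n$, \eqref{eq:top} gives $x_n\in\calN_\kappa(h,m(\lambda_0))$, so $\pi_S(x_n)\to\xi_h$ by Lemma \ref{lem:limit}. By \eqref{eq:straight} for $h_n$,
\[
\liminf_{t\to\infty}\,(x_n|h_n(t))_\go\ge d_S(\go,x_n)-\lambda_0,
\]
and the right-hand side tends to infinity with $n$. Thus $(\xi_h|x_n)_\go$ and $(x_n|\xi_{h_n})_\go$ both tend to infinity. By hyperbolicity $\xi_{h_n}\to\xi_h$, a contradiction.
\end{proof}

\section{Teichm\"uller geodesics}\label{sec:teich}

\begin{proof}[Proof of Corollary \ref{cor:teich}]
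With the Teichm\"uller metric, $\Teich(S)$ is a proper geodesic HHS whose top-level space is the curve graph \cite{Raf,Dur,BHS}. Disconnected domains have uniformly bounded hyperbolic spaces. Since $3g-3+n\ge2$, each connected proper domain is orthogonal to an annulus, and the projection to an annulus is unbounded. Hence (H8) holds. The shadow of a Teichm\"uller geodesic is an unparametrized quasi-geodesic \cite{MM}, so it is quasiconvex. Now apply Theorems \ref{thm:char} and \ref{thm:QRT}(2).
\end{proof}

\end{document}
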